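# CIRCLE ACTIONS WITHOUT SEMI-SATURATION, GRADINGS BY FREE GROUPS AND PIMSNER–VOICULESCU EXACT SEQUENCES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Toeplitz algebra of an arbitrary circle action on a C\*-algebra has the K-theory of the fixed point algebra. The kernel of its symbol map has a composition series whose factors are Morita equivalent to explicit subquotients of the fixed point algebra. This extends Exel's generalized Pimsner–Voiculescu sequence to all circle actions, in a form that also contains the sequence of Pimsner and Katsura.

Our second main result gives a six-term exact sequence each time one more spectral subspace is adjoined. It holds for every Fell bundle over a free group, and the existence of such sequences characterizes free groups. An example shows that, without semi-saturation, no single ideal of the fixed point algebra can play the role it has in Exel's theorem.

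## 1. Introduction

A circle acting on a manifold usually has orbits of several different periods, and the topology of the manifold depends on how the short orbits lie among the long ones. An exact sequence relating the manifold to its orbit space has to take all of these periods into account.

For an action of $S^1$ on a C\*-algebra $B$, the orbit space is replaced by the fixed point algebra $A=B_0$, and the periods are recorded by the spectral subspaces $B_n$. Exel [7] calls the action *semi-saturated* when $A$ and $B_1$ generate $B$. Under this hypothesis, together with regularity and separability, his Theorems 4.21 and 7.1 extend the sequence of Pimsner and Voiculescu [16] to
$$\cdots\to K_i(B_1B_1^*)\xrightarrow{\ i_*-\theta_*^{-1}\ }K_i(A)\xrightarrow{\ i_*\ }K_i(B)\to K_{i+1}(B_1B_1^*)\to\cdots$$

Regularity and separability have since been removed, through the work of Exel [8], Abadie, Eilers and Exel [1], Pimsner [15] and Katsura [12]. The last two papers treat algebras generated by a C\*-correspondence; see also the survey [2]. McClanahan [14] extended the sequence to semi-saturated partial actions of free groups.

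All of these results concern algebras generated in degree at most one. For a circle acting on a space, this means that every orbit is either free or a fixed point. One can always apply [16] to the dual action on $B\rtimes S^1$, but the resulting sequence involves $B\rtimes S^1$ in place of $A$.

In this paper we make no assumption on the action. The relevant data are the ideals
$$J_0=0,\qquad J_n=B_1B_1^*+\cdots+B_nB_n^*$$
of $A$. Semi-saturation says exactly that $J_n=J_1$ for all $n\ge1$. Our first main result, Theorem (4.1), gives an exact sequence
$$\begin{matrix}K_0(\Lambda)&\longrightarrow&K_0(A)&\xrightarrow{\ i_*\ }&K_0(B)\\ \uparrow&&&&\downarrow\\ K_1(B)&\xleftarrow{\ i_*\ }&K_1(A)&\longleftarrow&K_1(\Lambda)\end{matrix}$$
in which $\Lambda$ has a composition series whose $n$th factor is Morita equivalent to $J_n/J_{n-1}$. We prove it for *positive systems*, which include both the spectral subspaces of any action and the powers of any correspondence.

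The second main result, Theorem (5.2), involves no auxiliary algebra. If $B^{[n]}$ is the algebra generated by $B_0,\dots,B_n$, it gives for every $n\ge1$ an exact sequence
$$\cdots\to K_i(J_n/J_{n-1})\to K_i(B^{[n-1]})\to K_i(B^{[n]})\to K_{i+1}(J_n/J_{n-1})\to\cdots$$
Exel's sequence is the case $n=1$. Theorem (5.2) is proved for arbitrary Fell bundles over free groups.

One would most like to replace $\Lambda$ by an ideal of $A$, and to allow all groups in (5.2). Neither is possible. The first fails for a circle action on the Klein bottle (6.1), and the groups for which the sequences of (5.2) exist are precisely the free groups (6.3). We also show that $A$ and all the Hilbert bimodules $B_n$ do not determine $K_*(B)$.

Several of our tools come from earlier work. The Toeplitz algebra is defined as in [7], and the homotopy in (4.3) is of the kind used in [4], [7] and [15]. What frees it from semi-saturation is that we perform it in a larger algebra. The sequences of (5.2) are excision results in the spirit of Putnam's work on subgroupoids [18]. Lemma (5.3) is a groupoid version of the construction by Federer and Jónsson [10] of bases for subgroups of free groups. The method of checking an equivariant map on K-theory and then descending to crossed products is used in [6] and [13].

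Section (2) introduces positive systems, section (3) describes the ideal $\Lambda$, and section (4) proves the first exact sequence. Section (5) treats free groups, and section (6) contains the negative results.

As in [7], $XY$ denotes the *closed* linear span of products, and $\bigoplus$ of subspaces denotes the closure of their sum. Tensor products are spatial, and K-groups are indexed modulo 2. Separability is assumed only where stated.

## 2. Spectral Subspaces and Positive Systems

Let $\alpha$ be an action of $S^1$ on a C\*-algebra $B$, and put $B_n=\{b\in B:\alpha_z(b)=z^nb\text{ for all }z\}$.

**2.1. Definition.** *A positive system in $B$ is a sequence of closed subspaces $X_n\subseteq B_n$, $n\ge0$, which together generate $B$, such that $X_0^*=X_0$ and*
$$X_mX_n\subseteq X_{m+n},\qquad X_m^*X_{m+n}\subseteq X_n\qquad(m,n\ge0).$$
*We write $A=X_0$, $D_n=X_nX_n^*$, $J_0=0$ and $J_n=A\cap(D_1+\cdots+D_n)$.*

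Each $X_n$ is a right Hilbert $A$-module, so $X_n=X_nA=D_nX_n$. Each $D_n$ is a C\*-algebra, and $D_mD_n\subseteq D_n$ for $m\le n$. By downward induction on $k$, the sum $D_k+\cdots+D_n$ is a C\*-algebra containing $D_{k+1}+\cdots+D_n$ as an ideal. Hence the $J_n$ form an increasing sequence of ideals of $A$.

**2.2. Examples.** (a) Every action has the *spectral system* $X_n=B_n$. Here $J_n=D_1+\cdots+D_n$, as in the introduction.

(b) Let $B=\mathcal O_Y$ be the algebra of a correspondence $Y$ over $A$, with its gauge action, and put $X_0=A$ and $X_n=Y^n$ for $n\geq1$. Then $J_1$ is Katsura's ideal [12, Proposition 3.3]. An approximate unit of $D_1$ is also one for $D_1+\cdots+D_n$, and $D_1A\subseteq D_1$. Therefore $J_n=J_1$ for all $n\ge1$.

**2.3. Proposition.** *For the spectral system and $n\ge1$ one has $B_n\cap B^{[n-1]}=J_{n-1}B_n$. In particular, $B^{[n]}=B^{[n-1]}$ if and only if $J_n=J_{n-1}$.*

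**Proof.** Applying the $n$th spectral projection, we see that $B_n\cap B^{[n-1]}$ is spanned by products of total degree $n$ whose factors have degrees strictly between $-n$ and $n$. Such a product has an initial segment of degree $k$ with $0<k<n$. It therefore lies in $B_kB_{n-k}\subseteq D_kB_n$. Conversely, $D_kB_n=B_kB_k^*B_n\subseteq B_kB_{n-k}$ for $0<k<n$. Finally, $J_{n-1}B_n=B_n$ is equivalent to $D_n\subseteq J_{n-1}$. ∎

We will often use the following fact.

**2.4. Theorem** ([3]; [12, Appendix B]). *The inclusion of a full hereditary subalgebra induces an isomorphism on K-theory. For separable algebras it is a KK-equivalence.*

For example, if $Z$ is a Hilbert $A$-module, then $A$ is a full corner of the linking algebra $\begin{pmatrix}A&Z^*\\ Z&ZZ^*\end{pmatrix}$. The other corner thus gives a map
$$[Z]_*\colon K_*(ZZ^*)\to K_*(A).$$
In the setting of [7], $[B_1]_*$ is the map denoted there by $\theta_*^{-1}$.

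## 3. The Toeplitz Algebra of a Positive System

Fix a positive system. Let $S$ be the unilateral shift on $\ell_2(\mathbf N)$ and $\mathcal T=C^*(S)$. Let $\mathcal K$ be the algebra of compact operators, with matrix units $e_{ij}$, $i,j\ge0$.

**3.1. Definition.** *The Toeplitz algebra $\mathcal E$ is the subalgebra of $B\otimes\mathcal T$ generated by the elements $t(x)=x\otimes S^n$, for $n\ge0$ and $x\in X_n$.*

We have $t(x)t(y)=t(xy)$, and $t(x)^*t(y)=t(x^*y)$ when $\deg x\le\deg y$. Hence $\mathcal E$ is the closed linear span of the elements
$$t(x)t(y)^*=xy^*\otimes S^mS^{*n},\qquad x\in X_m,\ y\in X_n.$$
The action $\gamma=\alpha\otimes\mathrm{id}$ leaves $\mathcal E$ invariant. Taking the $(0,0)$ matrix entry defines a $\gamma$-invariant contraction $\varepsilon\colon\mathcal E\to A$.

The symbol map $B\otimes\mathcal T\to C(S^1,B)$ sends $t(x)$ to the function $z\mapsto\alpha_z(x)$. It therefore maps $\mathcal E$ onto a copy of $B$, and we obtain the following.

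**3.2. Proposition.** *With $\Lambda=\mathcal E\cap(B\otimes\mathcal K)$ there is an exact sequence*
$$0\to\Lambda\to\mathcal E\xrightarrow{\ \sigma\ }B\to0,\qquad \sigma(t(x))=x.$$

The sum $\mathcal F_n=\sum_{k\le n}D_k\otimes S^kS^{*k}$ is a C\*-algebra, by the argument following (2.1). On it, $\varepsilon$ is a homomorphism.

**3.3. Definition.** *Let*
$$R_n=\mathcal F_n\cap\Lambda=\Big\{\sum_{k=0}^nc_k\otimes S^kS^{*k}:\ c_k\in D_k,\ \sum_{k=0}^nc_k=0\Big\},$$
*and let $\Lambda_n$ be the ideal of $\mathcal E$ generated by $R_n$.*

Thus $R_0=\Lambda_0=0$ and $\varepsilon(R_n)=J_n$.

**3.4. Lemma.** *Let $n\ge1$.*

*(i) If $x,y\in X_m$, then $t(x)^*R_nt(y)\subseteq R_{\max(n-m,0)}$.*

*(ii) If $y\in X_m$ with $m\ge1$, then $R_nt(y)\subseteq\Lambda_{n-1}$.*

*(iii) $\varepsilon(\Lambda_n)=J_n$.*

*(iv) $R_n\cap\Lambda_{n-1}=\{r\in R_n:\varepsilon(r)\in J_{n-1}\}$.*

**Proof.** Let $c\in D_k$ and $j=\max(k-m,0)$. By (2.1) we have $x^*cy\in D_j$, and
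$$t(x)^*(c\otimes S^kS^{*k})t(y)=x^*cy\otimes S^jS^{*j}.$$
Since $\Lambda$ is an ideal, (i) follows.

For $r\in R_n$, part (i) gives $(rt(y))^*(rt(y))\in R_{n-1}\subseteq\Lambda_{n-1}$. This proves (ii).

The ideal $\Lambda_n$ is spanned by elements $\xi=t(x)t(y)^*r\,t(u)t(v)^*$ with $r\in R_n$. Since $e_{00}S=0$, we have $\varepsilon(\xi)=0$ unless $x$ and $v$ have degree zero. In that case $\gamma$-invariance gives $\varepsilon(\xi)=0$ unless $y$ and $u$ have the same degree, and then $\xi\in R_n$ by (i). This proves (iii).

The inclusion $\subseteq$ in (iv) follows from (iii). For the converse, let $r\in R_n$ with $\varepsilon(r)\in J_{n-1}$. After subtracting an element of $R_{n-1}$ we may assume that $\varepsilon(r)=0$. Then $r\in\sum_{k=1}^nt(X_k)t(X_k)^*$, so $r^*r\in\Lambda_{n-1}$ by (ii). Hence $r\in\Lambda_{n-1}$. ∎

**3.5. Theorem.** *The union of the $\Lambda_n$ is dense in $\Lambda$. For $n\ge1$, the formula $\varepsilon(r)+J_{n-1}\mapsto r+\Lambda_{n-1}$, $r\in R_n$, defines an isomorphism of $J_n/J_{n-1}$ onto a full hereditary subalgebra of $\Lambda_n/\Lambda_{n-1}$.*

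**Proof.** The fixed point algebra of $\gamma$ on $\mathcal E$ is the closure of $\bigcup\mathcal F_n$. Its intersection with $\Lambda$ is therefore the closure of $\bigcup R_n$. An invariant ideal is generated by its fixed points, since it is spanned by homogeneous elements $\xi$ and $\xi^*\xi$ is fixed. This proves the first assertion.

By (3.4.iv), the formula defines an isomorphism of $J_n/J_{n-1}$ onto the image of $R_n$. That image is full by the definition of $\Lambda_n$. For $r,r'\in R_n$, the element $r\,t(x)t(y)^*r'$ lies in $R_n$ if $x$ and $y$ both have degree zero, and otherwise lies in $\Lambda_{n-1}$ by (3.4.ii). Thus $R_n\mathcal ER_n$ is contained in $R_n+\Lambda_{n-1}$, so the image is hereditary. ∎

For $n=1$ the embedding is $a\mapsto a\otimes e_{00}$.

## 4. The Pimsner–Voiculescu Sequence of an Arbitrary Circle Action

Let $d\colon A\to\mathcal E$ be given by $d(a)=a\otimes1$. The following is our first main result.

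**4.1. Theorem.** *For every positive system, and in particular for the spectral system of every circle action, $d$ induces an isomorphism on K-theory. It is a KK-equivalence if $B$ is separable. Consequently there is an exact sequence*
$$\cdots\to K_i(\Lambda)\to K_i(A)\xrightarrow{\ i_*\ }K_i(B)\to K_{i+1}(\Lambda)\to\cdots,$$
*where $\Lambda$ has the composition series of (3.5), with factors Morita equivalent to $J_n/J_{n-1}$. The composition $K_*(J_1)\to K_*(\Lambda)\to K_*(A)$ is $i_*-[X_1]_*$.*

If $J_n=J_1$ for all $n\ge1$, then $\Lambda=\Lambda_1$ and $K_*(\Lambda)\cong K_*(J_1)$. By (2.2) and (2.3) we then recover the sequences of [7], [15] and [12].

We use Cuntz's quasi-homomorphisms [5]. Suppose that $\phi$ and $\bar\phi$ are homomorphisms from $C$ to an algebra containing an ideal $I$, and that they agree modulo $I$. They determine a homomorphism $q(\phi,\bar\phi)\colon qC\to I$, whose values on the standard generators of $qC$ are
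$$\phi(c)-\bar\phi(c)\qquad\text{and}\qquad\phi(c')\big(\phi(c)-\bar\phi(c)\big).$$
We write $[\phi,\bar\phi]$ for the resulting map $K_*(C)\to K_*(I)$ or, in the separable case, for the resulting KK-class. The argument below is valid in either reading.

This construction is natural and homotopy invariant. If $\kappa\colon C\to I$ is a homomorphism orthogonal to $\bar\phi$, then $[\bar\phi+\kappa,\bar\phi]=\kappa_*$. If $\phi$ and $\bar\phi$ both take values in $I$, then $[\phi,\bar\phi]=\phi_*-\bar\phi_*$.

Consider the C\*-algebra
$$\Omega=\bigoplus_{i,j\ge0}X_iX_j^*\otimes e_{ij}\subseteq B\otimes\mathcal K.$$
The map $j(a)=a\otimes e_{00}$ identifies $A$ with a full corner of $\Omega$. By (2.1) we have $\mathcal E\Omega\subseteq\Omega$, so $\Omega$ is an ideal of $\mathcal E+\Omega$. Put $\phi(\xi)=\xi$ and $\bar\phi(\xi)=(1\otimes S)\xi(1\otimes S)^*$ for $\xi\in\mathcal E$.

**4.2. Proposition.** *The maps $\phi$ and $\bar\phi$ agree modulo $\Omega$, and $[\phi,\bar\phi]\circ d_*=j_*$.*

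**Proof.** For $x\in X_m$ and $y\in X_n$ we have
$$(\phi-\bar\phi)\big(t(x)t(y)^*\big)=xy^*\otimes e_{mn}\in\Omega.$$
In particular $\phi d=\bar\phi d+j$, and the two summands are orthogonal. ∎

Define $\kappa\colon\mathcal E\to\mathcal E\otimes\mathcal K$ by $\kappa(\xi)=\xi\otimes e_{00}$, and define $d'\colon\Omega\to\mathcal E\otimes\mathcal K$ by
$$d'(xy^*\otimes e_{mn})=t(x)t(y)^*\otimes e_{mn},\qquad x\in X_m,\ y\in X_n.$$
The latter is a homomorphism, because it amounts to inserting an identity in the middle tensor factor and conjugating by the isometry $\sum_m1\otimes S^m\otimes e_{mm}$. Clearly $d'j=\kappa d$.

**4.3. Proposition.** *One has $d'_*\circ[\phi,\bar\phi]=\kappa_*$.*

**Proof.** Let $V\in\mathcal T$ be an isometry. Since $\mathcal T$ is the universal C\*-algebra generated by an isometry, $S\mapsto S\otimes V$ extends to a homomorphism $\mathcal T\to\mathcal T\otimes\mathcal T$. Tensoring with $B$ and restricting, we obtain a homomorphism
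$$\psi_V\colon\mathcal E\to\mathcal E\otimes\mathcal T,\qquad\psi_V(t(x))=t(x)\otimes V^n\quad(x\in X_n).$$
Let $\bar\psi(\xi)=(1\otimes S)\psi_S(\xi)(1\otimes S)^*$, with $S$ acting in the last factor. For $\xi\in\mathcal E$ and $w\in\Omega$ we have
$$\psi_S(\xi)-\bar\psi(\xi)=d'\big(\phi(\xi)-\bar\phi(\xi)\big),\qquad\psi_S(\xi)d'(w)=d'(\xi w).$$
For the first identity take $\xi=t(x)t(y)^*$; both sides equal $t(x)t(y)^*\otimes e_{mn}$. For the second take $w=uv^*\otimes e_{mn}$, and $\xi=t(x)$ or $\xi=t(x)^*$ with $x\in X_p$. Both sides then equal
$$t(xu)t(v)^*\otimes e_{m+p,n}\qquad\text{or}\qquad t(x^*u)t(v)^*\otimes e_{m-p,n},$$
respectively, where the latter is read as zero if $p>m$. It follows that $d'\circ q(\phi,\bar\phi)=q(\psi_S,\bar\psi)$, as maps into $\mathcal E\otimes\mathcal K$.

For $0\le\tau\le\pi/2$ consider the isometry
$$V_\tau=(\cos\tau)e_{10}+(\sin\tau)e_{00}+S^2S^*.$$
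As $V_\tau-S$ is compact, $\psi_{V_\tau}$ agrees with $\psi_S$, and hence with $\bar\psi$, modulo $\mathcal E\otimes\mathcal K$. The path $\psi_{V_\tau}$ is pointwise norm continuous, and $V_0=S$. Moreover $V_{\pi/2}^{\,n}=e_{00}+S^{n+1}S^*$ for all $n\ge0$, so $\psi_{V_{\pi/2}}$ is the orthogonal sum $\kappa+\bar\psi$. Therefore $[\psi_S,\bar\psi]=[\bar\psi+\kappa,\bar\psi]=\kappa_*$. ∎

**Proof of (4.1).** By (2.4), $j_*$ and $\kappa_*$ are invertible. Put $\beta=j_*^{-1}\circ[\phi,\bar\phi]$. Then $\beta d_*=1$ by (4.2), while by (4.3)
$$d_*\beta=\kappa_*^{-1}d'_*\circ[\phi,\bar\phi]=1.$$
The exact sequence is now the six-term sequence of (3.2), with $K_*(\mathcal E)$ replaced by $K_*(A)$.

For $a\in J_1$, the maps $\phi$ and $\bar\phi$ send $a\otimes e_{00}$ to $a\otimes e_{00}$ and $a\otimes e_{11}$. Both lie in the upper left $2\times2$ corner of $\Omega$, which is the linking algebra of $X_1$. This gives the formula $i_*-[X_1]_*$. ∎

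**4.4. Corollary.** *Consider arbitrary circle actions, with their spectral systems.*

*(i) An equivariant homomorphism which induces isomorphisms on the K-theory of the fixed point algebras and of all the $J_n$ induces an isomorphism on the K-theory of the whole algebras.*

*(ii) If $B$ is separable and nuclear, and $A$ and all the $J_n$ satisfy the Universal Coefficient Theorem, then so does $B$.*

**Proof.** All of our constructions are functorial. For (i), apply the five lemma, (3.5) and continuity to $J_n/J_{n-1}$, $\Lambda_n$, $\Lambda$ and $B$ in turn, using (4.1) for $\mathcal E$. For (ii), follow the same steps. All the algebras involved are nuclear, and the bootstrap class is closed under KK-equivalence, countable inductive limits and the two-out-of-three rule for extensions. ∎

## 5. Gradings by Free Groups

Let $G$ be a discrete group with unit $e$. By a *$G$-graded algebra* we mean the reduced C\*-algebra $B$ of a Fell bundle $(B_h)_{h\in G}$. We need two of its properties [9]. There are contractive projections onto each $B_h$ which vanish on the other fibers. Also, $b\mapsto b\otimes\lambda_h$, for $b\in B_h$, extends to an injective homomorphism $B\to B\otimes C_r^*(G)$. Both properties pass to subalgebras generated by homogeneous elements. We put $A=B_e$ and $D_h=B_hB_h^*$.

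**5.1. Definition.** *Suppose $G$ is well-ordered, with least element $e$. For $g\ne e$, let $B^{<g}$ and $B^{\le g}$ be the C\*-algebras generated by the $B_h$ with $h<g$ and with $h\le g$, respectively. Put*
$$B'_g=B_g\cap B^{<g},\qquad Q_g=D_g/B'_gB'^*_g.$$

Thus $Q_g$ is a subquotient of $A$, which vanishes exactly when $B_g$ contributes nothing new. Our second main result is the following.

**5.2. Theorem.** *Let $G$ be a free group, well-ordered so that shorter reduced words precede longer ones. For every $G$-graded algebra $B$ and every $g\ne e$ there is an exact sequence*
$$\cdots\to K_i(Q_g)\to K_i(B^{<g})\xrightarrow{\ i_*\ }K_i(B^{\le g})\to K_{i+1}(Q_g)\to\cdots$$
*The composition $K_*(D_g)\to K_*(Q_g)\to K_*(B^{<g})$ is $i_*-[B_g]_*$, followed by the map induced by $A\subseteq B^{<g}$.*

Together with the continuity of K-theory, these sequences lead from $K_*(A)$ to $K_*(B)$.

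For C\*-algebras $C'\subseteq C$, put
$$\mathrm{Cone}(C',C)=\{f\in C([0,1],C):f(0)\in C',\ f(1)=0\},$$
and write $K_*(C',C)$ for its K-theory. There is a natural exact sequence
$$\cdots\to K_i(C',C)\to K_i(C')\to K_i(C)\to K_{i+1}(C',C)\to\cdots$$
In particular, if $K_*(C')\to K_*(C)$ is onto in both degrees, then $K_*(C',C)$ is its kernel.

An ideal $I$ of $C$ gives a short exact sequence of cones for the pairs $(C'\cap I,I)$, $(C',C)$ and $(C'/(C'\cap I),C/I)$. Hence the relative groups do not change when we divide by an ideal contained in $C'$, or intersect with an ideal $I$ satisfying $C'+I=C$.

We shall also use the theorem of Pimsner and Voiculescu for free groups [17], in the following form. *If an equivariant homomorphism of $G$-algebras is an isomorphism on K-theory, then so is its reduced crossed product by the free group $G$.* Indeed, the mapping cone has zero K-theory, and therefore so does its reduced crossed product. The case of infinite rank follows by taking inductive limits.

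Now fix $g\ne e$. If $g^{-1}<g$, then $Q_g=0$ and $B^{<g}=B^{\le g}$, so we may assume that $g<g^{-1}$. Let
$$\Sigma=\{h\in G:h<g\text{ or }h^{-1}<g\}.$$
For $\omega\subseteq G$, let $\sim$ be the equivalence relation on $\omega$ generated by the pairs $s,t\in\omega$ with $s^{-1}t\in\Sigma$. Define a graph $\Gamma(\omega)$ whose vertices are the equivalence classes. For each $s$ with $s,sg\in\omega$ and $s\not\sim sg$, it has one edge joining the class of $s$ to that of $sg$.

**5.3. Lemma.** *The graph $\Gamma(\omega)$ is a forest. In particular it has no multiple edges.*

**Proof.** Let $\ell=|g|$. The set $\Sigma$ contains all words of length less than $\ell$, and none of length greater than $\ell$. Let $T$ be the Cayley tree, regarded as a metric space. The group $G$ acts freely on $T$.

Suppose that the edge given by $s$ lies on a cycle. Then there is a sequence $s=s_0,s_1,\dots,s_r=sg$ in $\omega$ in which each step is either a *$\Sigma$-step*, meaning that $s_i^{-1}s_{i+1}\in\Sigma$, or has endpoints $t$ and $tg$ for some $t\ne s$.

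Let $m$ be the midpoint of the segment $[s,sg]$. Every point of $\omega$ is at distance at least $\ell/2$ from $m$. Otherwise it would be at distance less than $\ell$ from both $s$ and $sg$, and we would have $s\sim sg$.

Call a step *crossing* if its endpoints lie in different components of $T\setminus\{m\}$. Since every step has length at most $\ell$, both endpoints of a crossing step are at distance exactly $\ell/2$ from $m$, and $m$ is its midpoint. For $t\ne s$, the midpoint of $[t,tg]$ is $ts^{-1}m\ne m$. Hence every crossing step is a $\Sigma$-step.

List in order $s_0$, the endpoints of the crossing steps, and $s_r$. All of these points are at distance $\ell/2$ from $m$. Two consecutive ones are either joined by a crossing step, or lie in the same component of $T\setminus\{m\}$ and are then at distance less than $\ell$ from each other. In both cases they are equivalent. Thus $s\sim sg$, a contradiction. ∎

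The next lemma converts (5.3) into K-theory. Let $F\subseteq G$ be finite. Let $C$ be a C\*-algebra with mutually orthogonal multiplier projections $p_s$, $s\in F$, whose sum is $1$, and write $C_{st}=p_sCp_t$. Let $C'$ be generated by the $C_{st}$ with $s^{-1}t\in\Sigma$, and let $C''$ be generated by $C'$ and the $C_{s,sg}$. When $s,sg\in F$, put $q_s=p_s+p_{sg}$.

**5.4. Lemma.** *The inclusions induce an isomorphism*
$$\bigoplus_{s,\,sg\in F}K_*(q_sC'q_s,\,q_sCq_s)\longrightarrow K_*(C',C'').$$

**Proof.** An ideal $I$ of $C$ and the quotient $C/I$ inherit the projections $p_s$, and $(C/I)'$ is clearly the image of $C'$. We claim that $I\cap C'=I'$.

The space $p_sC'p_t$ is spanned by products $C_{ss_1}C_{s_1s_2}\cdots C_{s_rt}$ along sequences of $\Sigma$-steps. Since
$$I_{ss}C_{ss_1}\subseteq I_{ss_1}=I_{ss_1}I_{s_1s_1},$$
multiplying such a product on the left by $I_{ss}$ carries it into $I'$. An approximate unit of $I_{ss}$ now proves the claim. The same argument applies to $C''$.

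Both sides of the map in the statement therefore have compatible six-term sequences for $I$, $C$ and $C/I$. By the five lemma, the statement for $I$ and $C/I$ implies it for $C$.

If some $p_t$ is neither zero nor full, take $I=Cp_tC$. Then $p_t$ is full in $I$ and zero in $C/I$. Projections which were already full or zero remain so in both algebras. By induction we may thus assume that $p_s$ is full for $s$ in a subset $\omega\subseteq F$, and zero otherwise.

Now $C_{st}C_{tu}=C_{su}$ for all $s,t,u\in\omega$. Hence $C'$ is a direct sum of full corners of $C$, one for each vertex of $\Gamma(\omega)$. Likewise $C''$ is a direct sum of full corners, one for each connected component. Use (2.4) to identify the K-theory of each of these corners with $H=K_*(C)$. The map $K_*(C')\to K_*(C'')$ becomes the surjection
$$H^{\text{vertices}}\to H^{\text{components}}$$
which sums over each component, and $K_*(C',C'')$ is its kernel.

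If $s$ does not give an edge, then $q_sC'q_s=q_sCq_s$ and the corresponding summand vanishes. If it does, then $q_sC'q_s=C_{ss}\oplus C_{sg,sg}$, and the summand is $\{(x,-x):x\in H\}$. Our map is therefore the boundary map from the 1-chains of $\Gamma(\omega)$, with coefficients in $H$, to the 0-chains whose sum on each component is zero. This map is onto for every graph, and it is injective by (5.3). ∎

Consider the subalgebras of $M_2(B)$
$$L=\begin{pmatrix}A&B_g\\ B_g^*&A\end{pmatrix},\qquad L'=\begin{pmatrix}A&B'_g\\ B'^*_g&A\end{pmatrix}.$$

**5.5. Proposition.** *The inclusion of $(L',L)$ in $(M_2(B^{<g}),M_2(B^{\le g}))$ induces an isomorphism $K_*(L',L)\cong K_*(B^{<g},B^{\le g})$.*

**Proof.** We may assume that $B=B^{\le g}$. Write $B'=B^{<g}$ and $B'_h=B_h\cap B'$. In this proof $\mathcal K=\mathcal K(\ell_2(G))$, with matrix units $u_{st}$. Put
$$E=\bigoplus_{s,t\in G}B_{s^{-1}t}\otimes u_{st},\qquad E'=\bigoplus_{s,t\in G}B'_{s^{-1}t}\otimes u_{st}.$$
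The group $G$ acts on both algebras by $\mathrm{Ad}(1\otimes\lambda_h)$. Let $p_s=1\otimes u_{ss}$.

For finite $F\subseteq G$, let $C_F$ be the corner of $E$ cut down by $\sum_{s\in F}p_s$. The space $B'_h$ is spanned by products of total degree $h$ whose factors have degrees in $\Sigma$. The same holds for $B_h$, with $\Sigma\cup\{g,g^{-1}\}$ in place of $\Sigma$. Consequently $\bigcup_FC_F'$ is dense in $E'$, and $\bigcup_FC_F''$ is dense in $E$. Passing to the limit in (5.4), we obtain an isomorphism
$$\bigoplus_{s\in G}K_*(q_sE'q_s,\,q_sEq_s)\cong K_*(E',E).\tag{$*$}$$
Each pair on the left is a copy of $(L',L)$.

Let $\chi_s$ be the characteristic function of $\{s\}$, and define $\Phi\colon c_0(G)\otimes L\to M_2(E)$ by
$$\Phi(\chi_s\otimes l)=\begin{pmatrix}l_{11}\otimes u_{s,s}&l_{12}\otimes u_{s,sg}\\ l_{21}\otimes u_{sg,s}&l_{22}\otimes u_{sg,sg}\end{pmatrix}.$$
The ranges for different $s$ are orthogonal, so $\Phi$ is a homomorphism. It is equivariant for left translation on $c_0(G)$, and it maps $c_0(G)\otimes L'$ into $M_2(E')$.

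The partial isometry $\begin{pmatrix}p_s&p_{sg}\\0&0\end{pmatrix}$ is a multiplier of both $M_2(E')$ and $M_2(E)$. It conjugates the $s$th component of $\Phi$ to the inclusion of $q_sEq_s$ in the upper left corner. By $(*)$, the equivariant map
$$c_0(G)\otimes\mathrm{Cone}(L',L)\to M_2\big(\mathrm{Cone}(E',E)\big)$$
is therefore an isomorphism on K-theory. By [17], so is its reduced crossed product. Since cones commute with reduced crossed products, $\Phi\rtimes_rG$ is an isomorphism on relative K-groups.

It remains to identify the crossed products, which is an instance of Katayama duality [11]. By Fell's absorption principle, $E\rtimes_rG$ is the closed span of the operators $(x\otimes1)(1\otimes\lambda_h\otimes\lambda_h)$, for $x\in E$ and $h\in G$. Equivalently, it is the closed span of
$$b\otimes u_{st}\otimes\lambda_{skt^{-1}},\qquad s,t,k\in G,\ b\in B_k.$$
Conjugation by $\sum_s1\otimes u_{ss}\otimes\lambda_s^{-1}$ turns this element into $b\otimes u_{st}\otimes\lambda_k$. We obtain an isomorphism $E\rtimes_rG\cong B\otimes\mathcal K$ which extends the inclusion of $E$ and carries $E'\rtimes_rG$ onto $B'\otimes\mathcal K$.

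On the other side, $(c_0(G)\otimes L)\rtimes_rG\cong\mathcal K\otimes L$ contains $\chi_e\otimes L$ as a full corner, and similarly for $L'$. Thus $l\mapsto\Phi(\chi_e\otimes l)$ induces an isomorphism
$$K_*(L',L)\cong K_*\big(M_2(B'\otimes\mathcal K),M_2(B\otimes\mathcal K)\big).$$
Conjugation by $\mathrm{diag}(1\otimes u_{ee},1\otimes u_{eg})$ turns this map into $l\mapsto l\otimes u_{ee}$, which proves the proposition. ∎

**Proof of (5.2).** By (5.5) it suffices to compute $K_*(L',L)$. Let
$$N=\begin{pmatrix}B_gB_g^*&B_g\\ B_g^*&B_g^*B_g\end{pmatrix},\qquad N'=\begin{pmatrix}B'_gB'^*_g&B'_g\\ B'^*_g&B'^*_gB'_g\end{pmatrix}.$$
Then $N$ is an ideal of $L$ with $L'+N=L$. Since $B'_g$ is a closed sub-bimodule of $B_g$, the algebra $N'$ is an ideal of $N$, and it is contained in $L'$. Hence
$$K_*(L',L)\cong K_*\big((L'\cap N)/N',\,N/N'\big).$$
The first algebra on the right is the direct sum of the two diagonal corners of $N/N'$. Both corners are full, and the upper one is $Q_g$. By (2.4), the relative group is the kernel of the addition map on two copies of $K_*(N/N')$. Projection to the upper corner identifies it with $K_*(Q_g)$. This gives the exact sequence.

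The same computation, with $B'_g$ replaced by $0$, identifies $K_*(A\oplus A,L)$ with $K_*(D_g)$. The map from this group to $K_*(A)\oplus K_*(A)$ is $x\mapsto(i_*x,-[B_g]_*x)$. Naturality with respect to $A\oplus A\subseteq L'$ gives the last assertion. ∎

**5.6. Corollary.** *For every circle action and every $n\ge1$ there is an exact sequence*
$$\cdots\to K_i(J_n/J_{n-1})\to K_i(B^{[n-1]})\xrightarrow{\ i_*\ }K_i(B^{[n]})\to K_{i+1}(J_n/J_{n-1})\to\cdots$$

**Proof.** Order $\mathbf Z$ as $0,1,-1,2,-2,\dots$. By (2.3) we have $B'_n=J_{n-1}B_n$, so
$$Q_n=D_n/(D_n\cap J_{n-1})\cong J_n/J_{n-1}.\qquad∎$$

For a semi-saturated grading by a free group, $Q_g=0$ whenever $|g|>1$. Only the steps adjoining the free generators remain, each with $Q_g=D_g$. This is the situation considered by McClanahan [14].

## 6. The Limits of the Exact Sequences

By (3.5), the algebra $\Lambda$ and the ideal $\overline{\bigcup J_n}$ have the same composition factors up to Morita equivalence. This suggests that one might replace the first by the second in (4.1). In fact no ideal will do.

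**6.1. Proposition.** *There is a circle action on a unital commutative C\*-algebra $B$ such that, for no ideal $J$ of the fixed point algebra $A$, is there an exact sequence $K_0(A)\xrightarrow{i_*}K_0(B)\to K_1(J)$.*

**Proof.** Let $Y$ be obtained from $S^1\times[0,1]$ by identifying $(z,0)$ with $(-z,0)$ and $(z,1)$ with $(-z,1)$. This is a Klein bottle. Let $S^1$ act on $B=C(Y)$ by rotating the first coordinate, so that $A=C[0,1]$. The cokernel of $i_*$ is
$$\widetilde K^0(Y)\cong H^2(Y;\mathbf Z)\cong\mathbf Z/2.$$
Every ideal of $A$ is a direct sum of algebras of the form $C_0(\text{interval})$, so its $K_1$-group is torsion free. ∎

In this example $J_1=C_0(0,1)$ and $J_2=A$. Theorem (4.1) gives $K_1(\Lambda)=\mathbf Z/2$, whereas $K_1(J_2)=0$.

For semi-saturated actions, the Hilbert bimodule $B_1$ determines $B$ [1]. In general even the whole family of bimodules $B_n$ fails to determine $K_*(B)$, so the maps in (5.6) must depend on the multiplication between spectral subspaces.

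**6.2. Proposition.** *For each $k\ge1$ there is a circle action on a C\*-algebra $B$ with $B=B^{[2]}$, $K_0(B)=0$ and $K_1(B)=\mathbf Z/k$, such that the fixed point algebra and all the Hilbert bimodules $B_n$ are independent of $k$.*

**Proof.** We use the construction of Raeburn and Taylor [19]. Cover the circle by open arcs $V_0,V_1,V_2$ with no common point, any two of which meet in an arc. In $S^3\subseteq\mathbf C^2$, with coordinates $(\zeta,w)$, put
$$U_i=\{|\zeta|<1/2\}\cup\{\zeta\ne0,\ \zeta/|\zeta|\in V_i\}.$$
The $U_i$ and their pairwise intersections are contractible. The triple intersection is the solid torus $\{|\zeta|<1/2\}$.

Let $\nu$ be the alternating Čech cocycle with $\nu_{012}=(w/|w|)^k$. The cover is a Leray cover for the sheaf of circle-valued functions, so its second Čech group is $H^3(S^3;\mathbf Z)\cong\mathbf Z$. The winding number on the triple intersection maps this group onto $\mathbf Z$, hence isomorphically. Thus $\nu$ represents $k$ times a generator.

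Let $B$ consist of the matrices $(f_{ij})_{0\le i,j\le2}$ with $f_{ij}\in C_0(U_i\cap U_j)$, with operations
$$(ff')_{il}=\sum_j\nu_{ijl}f_{ij}f'_{jl},\qquad(f^*)_{ij}=\overline{f_{ji}}.$$
By [19], this is a continuous trace algebra over $S^3$ with Dixmier–Douady class $\pm k$. By [20], such an algebra has $K_0=0$ and $K_1=\mathbf Z/k$.

Define $\alpha_z(f)_{ij}=z^{i-j}f_{ij}$. The product of $B_0$, and the module actions and inner products of each $B_n$, involve only those $\nu_{ijl}$ having a repeated index. These are equal to $1$ for every $k$. ∎

Finally, we determine the groups for which (5.2) can hold.

**6.3. Theorem.** *For a discrete group $G$ the following are equivalent.*

*(i) $G$ is free.*

*(ii) $G$ has a well-ordering, with least element $e$, such that the exact sequence of (5.2) exists for every $G$-graded algebra and every $g\ne e$.*

*(iii) The same holds for finite dimensional $G$-graded algebras, with arbitrary maps allowed in the sequence.*

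**Proof.** By (5.2), only the implication from (iii) to (i) needs proof. The definitions of $\Sigma$ and $\Gamma(\omega)$ make sense in any well-ordered group.

For finite $\omega\subseteq G$, grade the matrix algebra $B=M_\omega(\mathbf C)$ by $\deg u_{st}=s^{-1}t$. The algebras $Q_g$, $B^{<g}$ and $B^{\le g}$ have one simple summand for each edge, vertex and component of $\Gamma(\omega)$, respectively. Their $K_1$-groups vanish, so exactness gives
$$\#\text{edges}-\#\text{vertices}+\#\text{components}=0.$$
Hence $\Gamma(\omega)$ is a forest, for every $g$ and every finite $\omega$.

Let $W$ be the set of elements of $G$ not belonging to the subgroup generated by their predecessors. By transfinite induction, $W$ generates $G$. Form the Cayley graph having one edge from $s$ to $sh$ for each $(s,h)\in G\times W$.

If $W$ is not a free basis, this graph contains a cycle. Let $\omega$ be its vertex set and $g$ its largest label. Since $g\in W$, we never have $s\sim sg$. The edges of the cycle labeled $g$ therefore give distinct edges of $\Gamma(\omega)$, while its other edges join equivalent points. We obtain a nonempty closed walk in $\Gamma(\omega)$ which repeats no edge. This is impossible in a forest. ∎

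## References

[1] B. Abadie, S. Eilers and R. Exel, "Morita equivalence for crossed products by Hilbert C\*-bimodules," *Trans. Amer. Math. Soc.* **350** (1998), 3043–3054.

[2] F. Arici, F. D'Andrea and G. Landi, "Pimsner algebras and circle bundles," arXiv:1506.03109.

[3] L. G. Brown, "Stable isomorphism of hereditary subalgebras of C\*-algebras," *Pacific J. Math.* **71** (1977), 335–348.

[4] J. Cuntz, "K-theory and C\*-algebras," Lecture Notes in Math. 1046, Springer, 1984, 55–79.

[5] J. Cuntz, "A new look at KK-theory," *K-Theory* **1** (1987), 31–51.

[6] J. Cuntz, S. Echterhoff and X. Li, "On the K-theory of crossed products by automorphic semigroup actions," *Q. J. Math.* **64** (2013), 747–784.

[7] R. Exel, "Circle actions on C\*-algebras, partial automorphisms, and a generalized Pimsner–Voiculescu exact sequence," *J. Funct. Anal.* **122** (1994), 361–401.

[8] R. Exel, "A Fredholm operator approach to Morita equivalence," *K-Theory* **7** (1993), 285–308.

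[9] R. Exel, "Partial Dynamical Systems, Fell Bundles and Applications," Math. Surveys and Monographs 224, Amer. Math. Soc., 2017.

[10] H. Federer and B. Jónsson, "Some properties of free groups," *Trans. Amer. Math. Soc.* **68** (1950), 1–27.

[11] Y. Katayama, "Takesaki's duality for a non-degenerate co-action," *Math. Scand.* **55** (1984), 141–151.

[12] T. Katsura, "On C\*-algebras associated with C\*-correspondences," *J. Funct. Anal.* **217** (2004), 366–401.

[13] X. Li, "K-theory for semigroup C\*-algebras and partial crossed products," *Comm. Math. Phys.* **390** (2022), 1–32.

[14] K. McClanahan, "K-theory for partial crossed products by discrete groups," *J. Funct. Anal.* **130** (1995), 77–117.

[15] M. Pimsner, "A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by Z," *Fields Inst. Commun.* **12** (1997), 189–212.

[16] M. Pimsner and D. Voiculescu, "Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras," *J. Operator Theory* **4** (1980), 93–118.

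[17] M. Pimsner and D. Voiculescu, "K-groups of reduced crossed products by free groups," *J. Operator Theory* **8** (1982), 131–156.

[18] I. F. Putnam, "An excision theorem for the K-theory of C\*-algebras, with applications to groupoid C\*-algebras," arXiv:2008.09705.

[19] I. Raeburn and J. L. Taylor, "Continuous trace C\*-algebras with given Dixmier–Douady class," *J. Austral. Math. Soc. Ser. A* **38** (1985), 394–407.

[20] J. Rosenberg, "Continuous-trace algebras from the bundle theoretic point of view," *J. Austral. Math. Soc. Ser. A* **47** (1989), 368–381.

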